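# A Short Proof of the Leray-Trudinger Inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the Leray-Trudinger inequality of Psaradakis and Spector, with explicit constants. The Leray difference is the integral of a function that is nonnegative by Young's inequality. Multiplying this function by a logarithmic weight bounds the $n$-Dirichlet energy of the weighted function. No ground state transform, $L^q$ estimates or spherical decomposition are needed. With one further estimate, the method also yields the optimal weight of di Blasio, Pisante and Psaradakis.

**MSC 2020**: 46E35; 26D10; 26D15

**Key Words**: Hardy inequality, Leray potential, Trudinger inequality

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain containing the origin, and put
$$R_\Omega:=\sup_{x\in\Omega}|x|,\qquad X=X(x):=\Big(1-\log\frac{|x|}{R_\Omega}\Big)^{-1},\qquad n':=\frac n{n-1}.$$
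The constant in the $L^p$ Hardy inequality vanishes at $p=n$. At this exponent one has instead an inequality going back to Leray [8] (see [2] for general $n$): *for all $u\in C_c^\infty(\Omega\setminus\{0\})$,*
$$I_n[u;\Omega]:=\int_\Omega|\nabla u|^n\,dx-\Big(\frac{n-1}n\Big)^n\int_\Omega\frac{|u|^n}{|x|^n}X^n\,dx\ \ge\ 0 .$$

For $p=2<n$, the Hardy difference controls subcritical Lebesgue norms (Brezis and Vázquez [3]) and a logarithmically weighted critical norm (Filippas and Tertikas [6]). For $p=n$, the critical embedding is Trudinger's inequality [14]. Psaradakis and Spector [11] combined it with Leray's inequality as follows.

**Theorem 1.1.** LERAY-TRUDINGER INEQUALITY: *For every $\varepsilon>0$ there are positive constants $A_{n,\varepsilon}$, depending only on $n$ and $\varepsilon$, and $B_n$, depending only on $n$, such that*
$$\int_\Omega e^{A_{n,\varepsilon}(|u|X^\varepsilon)^{n'}}dx\le B_n\operatorname{vol}(\Omega)\quad\text{for all }u\in C_c^\infty(\Omega\setminus\{0\})\text{ with }I_n[u;\Omega]\le1. \tag{1.1}$$
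*For $\varepsilon=0$, no such constants exist.*

We prove this theorem with $B_n=3$ and an explicit $A_{n,\varepsilon}$. The failure at $\varepsilon=0$ is shown for every $\Omega$.

Set $Y:=(1-\log X)^{-1}$. Mallick and Tintarev [9] replaced $X^\varepsilon$ in (1.1) by $Y^{2/n}$, and showed that $Y^\gamma$ is inadmissible for $\gamma<1/n$. Di Blasio, Pisante and Psaradakis [4] reached $Y^{1/n}$, and later treated anisotropic norms [5]. Related results in weighted Sobolev spaces are due to Adimurthi, Ghosh and Mallick [1].

The proofs in [11], [9], [4] and [5] substitute $v=X^{1-1/n}u$ and use a convexity inequality with remainder to bound weighted energies of $v$. They then estimate the growth of $L^q$ norms and sum the exponential series. In [4] and [5] one also separates the spherical mean and applies a Poincaré inequality on spheres. In [11], the failure at $\varepsilon=0$ is deduced from the optimality of another improved Hardy inequality.

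Our proof of Theorem 1.1 uses none of these steps. We write $I_n[u;\Omega]=\int E$ with $E\ge0$, and discard the part $(1-X^{n\varepsilon})E$. What remains is a weighted Hardy difference whose constant lies strictly below the Hardy constant for that weight. It therefore controls $\int|\nabla(X^\varepsilon u)|^n$ (Section 2), and (1.1) becomes Trudinger's inequality for $X^\varepsilon u$. So that nothing has to be quoted, Section 3 proves Trudinger's inequality from a pointwise bound. Section 4 completes the proof. Section 5, which is not needed for Theorem 1.1, recovers the result of [4].

Several ingredients have precedents. Deriving Hardy inequalities from a vector field and Young's or Hölder's inequality is standard (see [10], [13] and [11, Lemma 2.1]). Gradient remainders in the subcritical case appear in [2] and [15]. A bound like (2.1) below can also be obtained by combining Lemma 2.1 and Proposition 2.6 of [11]; our contribution is the direct derivation, which uses only the sign of $E$. Section 3 is a variant of Hedberg's pointwise method [7]. The test functions of Section 4 are the usual cut-offs of the ground state, as used for instance in [12, §2.2].

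## 2. A gradient estimate for the Leray difference

Functions are real valued and extended by zero. Integrals without a stated domain or measure are taken over $\Omega$ with respect to $dx$. We write $\sigma$ for the area of $\mathbb S^{n-1}$, and $c:=(n-1)/n$. We shall use that $0<X\le1$ and $\nabla X=X^2x/|x|^2$ in $\Omega\setminus\{0\}$.

For $\varepsilon>0$ let
$$\kappa:=1-\frac{c^n+nc^{n-1}\varepsilon}{(c+\varepsilon)^n}.$$
Since $n\ge2$, the binomial theorem gives $\kappa>0$.

**Proposition 2.1.** *For all $\varepsilon>0$ and $u\in C_c^\infty(\Omega\setminus\{0\})$,*
$$\int|\nabla(X^\varepsilon u)|^n\le\frac{2^n}{\kappa}\,I_n[u;\Omega]. \tag{2.1}$$

**Proof.** Put
$$a:=-\operatorname{sgn}(u)\,\frac x{|x|}\cdot\nabla u,\qquad b:=\frac{X|u|}{|x|},\qquad E:=|\nabla u|^n+(n-1)(cb)^n-n(cb)^{n-1}a. \tag{2.2}$$
Since $|a|\le|\nabla u|$, Young's inequality gives $E\ge0$.

For the moment let $\varepsilon\ge0$, and set $G:=\int X^{n\varepsilon}|\nabla u|^n$ and $H:=\int X^{n\varepsilon}b^n$. Multiply the identity
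$$\operatorname{div}\big(X^{n-1+n\varepsilon}|x|^{-n}x\big)=n(c+\varepsilon)X^{n+n\varepsilon}|x|^{-n}$$
by $|u|^n$ and integrate by parts. This gives
$$\int X^{n\varepsilon}ab^{n-1}=(c+\varepsilon)H .$$
By Hölder's inequality, the left side is at most $G^{1/n}H^{1-1/n}$. Hence
$$(c+\varepsilon)^nH\le G,\qquad\text{and}\qquad\int X^{n\varepsilon}E=G-(c^n+nc^{n-1}\varepsilon)H. \tag{2.3}$$

For $\varepsilon=0$, the second relation reads $\int E=I_n[u;\Omega]$. For $\varepsilon>0$, the two relations then give
$$I_n[u;\Omega]=\int E\ \ge\ \int X^{n\varepsilon}E\ \ge\ \kappa G .$$
Finally, $|\nabla(X^\varepsilon u)|\le X^\varepsilon|\nabla u|+\varepsilon X^\varepsilon b$, so by (2.3)
$$\|\nabla(X^\varepsilon u)\|_{L^n}\le G^{1/n}+\varepsilon H^{1/n}\le2G^{1/n}.\qquad\blacksquare$$

## 3. Trudinger's inequality by a pointwise estimate

**Lemma 3.1.** *Let $U\subset\mathbb R^n$ be open with finite volume, and let $\alpha_n:=\frac12\sigma^{1/(n-1)}$. If $w\in C_c^1(U)$ and $\int_U|\nabla w|^n\,dx\le1$, then*
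$$\int_Ue^{\alpha_n|w|^{n'}}dx\le3\operatorname{vol}(U).$$

**Proof.** Assume $w\not\equiv0$. Write $r:=|x-y|$, and let $\ell$ be the radius of a ball with the volume of $U$. For nonincreasing $\varphi\ge0$, replacing $U$ by the ball $B_\ell(x)$ can only increase the integral of $\varphi(r)$. Thus
$$\int_U\varphi(r)\,dy\le\sigma\int_0^\ell\varphi(t)\,t^{n-1}dt. \tag{3.1}$$

Fix $x\in U$. Integrating $\nabla w$ along the rays from $x$, and then over their directions, gives
$$\sigma|w(x)|\le\int_U|\nabla w(y)|\,r^{1-n}dy .$$
Define $h=h(x)\in(0,\infty)$ by $h^{n-1}:=\int_U|\nabla w(y)|^n\,r^{1-n}dy$. By Hölder's inequality,
$$\big(\sigma|w(x)|\big)^{n'}\le\Big(\int_U\Big(1+\frac1{hr}\Big)^{n-1}|\nabla w(y)|^n\,dy\Big)^{\frac1{n-1}}\int_U\frac{h\,r^{1-n}}{1+hr}\,dy .$$
The first factor is at most $2$, by the triangle inequality in $L^{n-1}(|\nabla w|^ndy)$ and the definition of $h$. The second is at most $\sigma\log(1+\ell h)$, by (3.1). Therefore
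$$e^{\alpha_n|w(x)|^{n'}}\le1+\ell h(x).$$

By Tonelli's theorem and (3.1), $\int_U(\ell h)^{n-1}dx\le\sigma\ell^n=n\operatorname{vol}(U)$. So the mean of $\ell h$ over $U$ is at most $n^{1/(n-1)}\le2$. ∎

## 4. Proof of Theorem 1.1

Let $\varepsilon>0$ and $I_n[u;\Omega]\le1$. By Proposition 2.1, Lemma 3.1 applies to $w=\frac12\kappa^{1/n}X^\varepsilon u$ on $U=\Omega$. This is (1.1), with
$$A_{n,\varepsilon}=\tfrac12\big(2^{-n}\sigma\kappa\big)^{1/(n-1)},\qquad B_n=3 .$$

For the case $\varepsilon=0$ we use the coordinates $s:=-\log X$ and $\theta:=x/|x|$. They satisfy
$$\nabla s=-\frac{X}{|x|}\,\theta,\qquad\frac X{|x|^n}\,dx=ds\,d\theta. \tag{4.1}$$
Fix $\eta\in C_c^\infty((1,4))$ with $\eta\ge0$ and $\eta=1$ on $[2,3]$. For large $k$, the function $u_k:=e^{cs}\eta(s/k)$ belongs to $C_c^\infty(\Omega\setminus\{0\})$. By (4.1) and Taylor's formula,
$$I_n[u_k;\Omega]=\sigma k\int_1^4\Big(\Big|c\eta+\frac{\eta'}k\Big|^n-(c\eta)^n\Big)dt\le\frac Ck,$$
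because the first order term is a multiple of $\int_1^4(\eta^n)'\,dt=0$. Here $C>0$ does not depend on $k$.

Thus $\tilde u_k:=(k/C)^{1/n}u_k$ satisfies $I_n[\tilde u_k;\Omega]\le1$. On the annulus $S_k:=\{2k\le s\le3k\}$ we have
$$|\tilde u_k|^{n'}=(k/C)^{1/(n-1)}X^{-1}. \tag{4.2}$$
Given any $A>0$, it follows that $A|\tilde u_k|^{n'}\ge n/X$ on $S_k$ for all large $k$. Hence
$$\int_\Omega e^{A|\tilde u_k|^{n'}}dx\ge\int_{S_k}\Big(\frac{eR_\Omega}{|x|}\Big)^ndx=\sigma(eR_\Omega)^n\big(e^{3k}-e^{2k}\big)\longrightarrow\infty.\qquad\blacksquare$$

## 5. The optimal weight

Applying Lemma 3.1 on annuli gives the theorem of [4]. Estimate (5.1) below plays the role of the radial estimate in that paper. Annuli of fixed width in a doubly logarithmic variable are also used in [12]. Note that $Y=1/(1+s)$.

**Theorem 5.1.** *There is $A_n>0$, depending only on $n$, such that*
$$\int_\Omega e^{A_n(|u|Y^{1/n})^{n'}}dx\le9\operatorname{vol}(\Omega)\quad\text{for all }u\in C_c^\infty(\Omega\setminus\{0\})\text{ with }I_n[u;\Omega]\le1 .$$
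*No estimate of this form holds with $Y^\gamma$, $\gamma<1/n$, in place of $Y^{1/n}$.*

**Proof.** We keep the notation (2.2), so that $\int E\le1$, and write $C$ for positive constants depending only on $n$. Convexity of $t\mapsto t^{n/2}$ gives
$$|a|^n\ge(cb)^n+\tfrac n2(cb)^{n-2}(a^2-c^2b^2),\qquad\text{whence}\qquad E\ge\tfrac n2(cb)^{n-2}(a-cb)^2 .$$

Let $M(T)$ be the integral of $X^{n-1}|u|^n\,d\theta$ over the sphere $\{s=T\}$. Then $M(0)=0$, and (4.1) gives
$$b^n\,dx=X^{n-1}|u|^n\,ds\,d\theta,\qquad n(a-cb)b^{n-1}dx=\partial_s\big(X^{n-1}|u|^n\big)\,ds\,d\theta .$$
By the Cauchy-Schwarz inequality and the lower bound for $E$,
$$M(T)=n\int_{\{s<T\}}(a-cb)b^{n-1}dx\le C\Big(\int_0^TM(t)\,dt\Big)^{1/2}.$$
So $m:=\max_{[0,T]}M$ satisfies $m\le C(Tm)^{1/2}$, and therefore
$$M(T)\le CT\qquad\text{for all }T\ge0. \tag{5.1}$$

Fix $\chi\in C_c^\infty((-1,2))$ with $\chi=1$ on $[0,1]$. For $k=0,1,2,\dots$ put
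$$U_k:=\{x\in\Omega\setminus\{0\}:k-1<s<k+2\},\qquad w_k:=\chi(s-k)\,u\in C_c^\infty(U_k).$$
We have $|\nabla w_k|\le C(|\nabla u|+b)$. Also, (2.2) and Young's inequality give $|\nabla u|^n\le2E+Cb^n$. Hence, by (5.1),
$$\int_{U_k}|\nabla w_k|^n\,dx\le C\int_{U_k}(E+b^n)\,dx\le C(k+1).$$

On $\{k\le s<k+1\}$ we have $|u|Y^{1/n}\le(k+1)^{-1/n}|w_k|$. Lemma 3.1 on $U_k$ therefore gives $A_n>0$, independent of $k$, such that
$$\int_{\Omega\cap\{k\le s<k+1\}}e^{A_n(|u|Y^{1/n})^{n'}}dx\le3\operatorname{vol}(U_k).$$
Each point lies in at most three of the sets $U_k$, so summing over $k$ proves the inequality.

For the last assertion we may assume $0\le\gamma<1/n$. On $S_k$ we have $Y\ge1/(4k)$. By (4.2), $X\,(|\tilde u_k|Y^\gamma)^{n'}$ still tends to infinity uniformly on $S_k$, and the argument of Section 4 applies unchanged. ∎
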